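# A sharp joint weak-type inequality for the centered and uncentered maximal operators, and extremals for Melas's constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melas proved that the best weak-type (1,1) constant of the centered Hardy–Littlewood maximal operator on ℝ is $C=(11+\sqrt{61})/12$. We show that the same constant bounds the average of the measures of the centered and uncentered level sets, although the uncentered constant alone is 2. We find the best constant for every weighted average and prove a quadratic remainder term. We also answer Melas's question on extremals: his inequality is an equality for a self-similar atomic measure, and is strict for every nonzero integrable function.

## 1. Introduction

For a nonzero finite positive Borel measure $\mu$ on ℝ let
$$M\mu(x)=\sup_{r>0}\frac{\mu([x-r,x+r])}{2r},\qquad M^*\mu(x)=\sup_{I\ni x}\frac{\mu(I)}{|I|},$$
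where $I$ runs over bounded nondegenerate intervals. For $\lambda>0$ put
$$R=\frac{\lambda\,|\{M\mu>\lambda\}|}{\|\mu\|},\qquad R^*=\frac{\lambda\,|\{M^*\mu>\lambda\}|}{\|\mu\|}.$$
Clearly $R\le R^*$. A function $f\in L^1$ is identified with the measure $|f|\,dx$.

**Known results.** The bound $R^*\le2$ is classical and sharp (see [2]). Aldaz [1] disproved the Carbery–Soria conjecture $R\le 3/2$. Melas [5, 6] then proved that
$$\sup R=C:=\frac{11+\sqrt{61}}{12}=1.5675208\ldots$$
He asked in [6] whether some function, or more generally some measure, attains this value, and he showed that no finite sum of point masses does. The $L^p$ norm of $M$ for $p>1$ was recently found to be $p/(p-1)$ [3, 4]. At $p=1$, I know of no answer to Melas's question, and of no bound for $R+R^*$ better than the sum $C+2=3.567\ldots$ of the two sharp constants.

**New results.**

**Theorem 1.** *For all $\mu$ and $\lambda$,*
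$$R+R^*\le 2C=3.135\ldots,\qquad R\le 1+\Big(2-\frac1C\Big)(2-R^*).\tag{1}$$
*For each $\theta\in[0,1]$, the best constant in $(1-\theta)R+\theta R^*\le C_\theta$, for measures and for $L^1$ functions alike, is*
$$C_\theta=\max\Big\{C,\ \ C+(2\theta-1)\frac{9-\sqrt{61}}{20},\ \ 1+\theta\Big\}.$$

The first inequality adds a term to Melas's inequality without changing its constant:
$$|\{M\mu>\lambda\}|+\tfrac12\,|\{M\mu\le\lambda<M^*\mu\}|\le \frac{11+\sqrt{61}}{12\lambda}\,\|\mu\|.$$
The formula for $C_\theta$ shows that the coefficient $\frac12$ is best possible.

**Theorem 2.** *Let $f$ be the density of the absolutely continuous part of $\mu$. Then*
$$R+R^*\le 2C-\frac1{12000}\left(\frac1{\|\mu\|}\int\min(f,\lambda)\,dx\right)^2 .$$
*No such inequality holds with an exponent smaller than $1.88$ in place of $2$, whatever the positive coefficient.*

**Theorem 3.** *There is a compactly supported, purely atomic measure with $R=C$ at $\lambda=\frac12$. Every measure with $R=C$ for some $\lambda$ is singular. In particular, no $L^1$ function is extremal.*

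The proofs are self-contained and do not use Melas's theorem, so they also give a short new proof of it. Several tools come from his work: the "gap" coordinates of §2, the bounds of Lemma 6 (compare Lemma 13 and Proposition 4 of [6]), and the cell used in §6 (from [5]). Merging nearby masses goes back to [1, 5]. The main new ingredient is a stronger induction hypothesis (Proposition 8), which allows a configuration to be cut in two without loss.

Throughout, we use the constants
$$\gamma=C-1,\qquad \varepsilon=2\gamma-1=0.13504\ldots,\qquad c=\frac{\varepsilon}{1-\varepsilon}=0.15612\ldots,$$
$$b=1+2c=\frac{2\gamma}{1-\varepsilon}=1.3122\ldots,\qquad \kappa=(1-3c)\gamma=0.3017\ldots$$
The equation $12\gamma^2+2\gamma-5=0$ gives
$$3c(1+2\gamma)=1,\qquad 2-c+2\gamma(1-2c)=2b.\tag{2}$$

## 2. Reduction to configurations

A *configuration* is a finite list of *atoms* $(a_i,k_i,w_i)$, $1\le i\le n$, with centers $a_1<\dots<a_n$, masses $k_i>0$, and numbers $0\le w_i\le k_i$. The $w_i$ are needed only for Theorem 2. Put
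$$K_i=k_1+\dots+k_i,\quad K=K_n,\quad W=\sum w_i,\quad l_i=a_i-k_i,\quad u_i=a_i+k_i,$$
$$J_i=[l_i,u_i],\quad J_i^-=[l_i,a_i],\quad J_i^+=[a_i,u_i],\quad J_i^\circ=[l_i+w_i,\,u_i-w_i].$$
Let $U=\bigcup J_i$ and $h=\sum 1_{J_i}$. The total overlap is
$$X=2K-|U|=\int(h-1)_+ .$$

A pair $i\le j$ is *active* if $J_i^\circ\cap J_j^\circ\ne\emptyset$. For an active pair set
$$I_{ij}=[\,a_j+K_{i-1}+K_{j-1},\ a_i+K_i+K_j\,],$$
an interval of length $u_i-l_j$. For other pairs set $I_{ij}=\emptyset$.

The map $\pi(t)=t+2\sum_{a_i<t}k_i$, defined for $t\notin\{a_i\}$, is a measure-preserving bijection onto the complement of the disjoint intervals $I_{ii}$. We say that $(i,j)$ *covers* $t$ if $\pi(t)\in I_{ij}$. This forces $a_i<t<a_j$, and hence $t\in J_i\cup J_j$. If $G$ denotes the set of covered points, then
$$G\subset U,\qquad \Big|\bigcup I_{ij}\Big|=2K+|G|.\tag{3}$$

A *block* $\sigma$ is a set of consecutive atoms, regarded as a configuration. We write $K(\sigma)$, $G(\sigma)$, and so on; all quantities vanish for the empty block. The set $G(\sigma)$ is exactly the set covered, in the full configuration, by pairs from $\sigma$. Reflecting a configuration reflects $G$ and $U$, so every statement below has a mirror image.

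**Proposition 4.** *Every configuration satisfies*
$$|G|+|U|\le4\gamma K-\frac{W^2}{6000K},\qquad |G|\le\Big(2-\frac1C\Big)X .$$

This is proved in §§3–5. We first derive (1) and the inequality of Theorem 2 from it.

**Lemma 5.** *Let $\nu$ be a finite sum of point masses plus one half of Lebesgue measure on a finite union of bounded intervals. There is a configuration with $K=\|\nu\|$, with $W$ equal to the absolutely continuous mass of $\nu$, and with*
$$|\{M\nu>\tfrac12\}|\le2K+|G|,\qquad |\{M^*\nu>\tfrac12\}|\le 2K+|U|.$$

*Proof.* Let $\xi:(0,\|\nu\|)\to\mathbb R$ be a nondecreasing function that pushes Lebesgue measure to $\nu$. We seek a configuration such that, for $K_{i-1}<m<K_i$,
$$a_i+K_{i-1}\le \xi(m)-m\le a_i+K_i,\qquad \xi(m)-2m\in J_i^\circ.\tag{4}$$

Cut $\nu$ into consecutive pieces of masses $k_i$, each a point mass or a piece of density $\frac12$ on an interval. For a point mass at $y$ take $a_i=y-K_{i-1}-K_i$ and $w_i=0$. On any other piece $\xi(m)-2m$ is constant; call this constant $a_i$ and take $w_i=k_i$. Then (4) holds, but the centers need not increase.

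Suppose $a_{i+1}\le a_i$, and write $e_j=k_j-w_j$. Since $\xi$ is nondecreasing at $K_i$, the second condition in (4) gives $a_i-e_i\le a_{i+1}+e_{i+1}$. So there is $a\in[a_{i+1},a_i]$ with $a_i-a\le e_{i+1}$ and $a-a_{i+1}\le e_i$. Replacing the two atoms by $(a,\,k_i+k_{i+1},\,w_i+w_{i+1})$ preserves (4). After finitely many such steps the centers increase.

Now let $\nu(I)>|I|/2$. Choose $m\in(K_{i-1},K_i)$ and $m'\in(K_{j-1},K_j)$ with $\xi(m),\xi(m')\in I$ and $m'-m>|I|/2$. Then $i\le j$ and $\xi(m')-2m'<\xi(m)-2m$, so $(i,j)$ is active. The midpoint $x$ of $I$ satisfies
$$\xi(m')-m'+m<x<\xi(m)-m+m'.$$
By (4), $x\in I_{ij}$, and (3) gives the first bound.

Likewise, every $x\in I$ satisfies $l_j+2K_{i-1}\le x\le u_i+2K_j$. Suppose $x=\pi(t)$. If $t>a_j$ then $t\in J_i$. If $t<a_i$ then $t\in J_j$. Otherwise $t\in(a_i,a_j)\subset J_i\cup J_j$. So $t\in U$, which gives the second bound. ∎

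For general $\mu$, multiply by a constant so that $\lambda=\frac12$. Divide $[-N,N)$ into intervals of length $1/N$. In each of them, replace $\min(f,\frac12)\,dx$ by density $\frac12$ on a subinterval, and replace the rest of $\mu$ by a point mass, preserving both masses.

The resulting measures satisfy $\liminf\nu_N(I)\ge\mu(I)$ for every open interval $I$. Both maximal functions can be computed with open intervals, so $M\mu\le\liminf M\nu_N$, and likewise for $M^*$. Also $K\to\|\mu\|$ and $W\to\int\min(f,\frac12)$. Fatou's lemma, Lemma 5 and Proposition 4 now give (1) and the inequality of Theorem 2.

Increasing the $k_i$ slightly keeps active pairs active and moves their intervals continuously. It therefore suffices to prove Proposition 4 when **the $3n$ numbers $l_i,a_i,u_i$ are distinct**. We assume this from now on. All configurations constructed in §§3–5 inherit this property.

## 3. Two lemmas

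**Lemma 6.** *(a) If $\sigma=\{1,\dots,q-1\}$ with $q\le n$, then $|G\cap(-\infty,a_q)|\le|G(\sigma)|+K(\sigma)$.*

*(b) The pairs $(1,j)$, $2\le j\le r$, cover a set of measure at most $\sum_{j=2}^r|J_j^-\cap(-\infty,u_1)|$.*

*Proof.* (a) If $t<a_q$ is covered by $(i,j)$ with $j\ge q$, then $a_q+K_{q-1}\le\pi(t)<a_q+2K_{q-1}$.

(b) Let $\tilde I_j=[a_j+K_{j-1},\,u_1+K_j]$, possibly empty. Then $I_{1j}\subset\tilde I_j$ and $\tilde I_1=I_{11}$. The set $\tilde I_j\setminus\tilde I_{j-1}$ lies in $[\max(a_j,u_1)+K_{j-1},\,u_1+K_j]$, which has measure $|J_j^-\cap(-\infty,u_1)|$. ∎

Let $A$ be the index with the smallest $l_i$, and $B$ the index with the largest $u_i$. Then $J_i\subset J_A$ for $i<A$, and $J_j\subset J_B$ for $j>B$. In particular $A\le B$. Define
$$T=\sum_{i\le A}k_i+\sum_{j\ge B}k_j,\qquad F=4\gamma K-|G|-|U|-\varepsilon T.$$
A *cut point* is a point that lies in exactly one interval $J_p$, is different from $a_p$, and has other intervals $J_i$ on both sides of it.

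**Lemma 7.** *A configuration with a cut point gives rise to two configurations, each with fewer atoms, such that*
$$X=X'+X'',\qquad |G|\le|G'|+|G''|,\qquad F\ge F'+F''.$$

*Proof.* By reflection, assume that the cut point $t\in J_p$ satisfies $t>a_p$. Let $1,\dots,r$ be the atoms with centers below $t$, so that $2\le r<n$. These form the first configuration.

Put $k=k_p+\dots+k_r$. The second configuration consists of the new atom $\hat p=(u_p-k,\,k,\,w_p)$ followed by $r+1,\dots,n$. The intervals $J_{\hat p}$ and $J^\circ_{\hat p}$ have the same right endpoints as $J_p$ and $J_p^\circ$.

In the first configuration $p$ plays the role of $B$, and in the second $\hat p$ plays the role of $A$. Hence
$$K'+K''=K+k,\qquad |U'|+|U''|=|U|+2k,\qquad T'+T''=T+2k.$$
Since $4\gamma=2+2\varepsilon$, it remains to prove $|G|\le|G'|+|G''|$.

Translate the intervals $I''_{ij}$ of the second configuration by $2K_{p-1}$. Then $I''_{ij}=I_{ij}$ and $I''_{\hat pj}=I_{pj}$ for $r<i\le j$. No pair $(i,j)$ with $i\le r<j$ and $i\neq p$ is active.

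The interval $\hat I=I''_{\hat p\hat p}$ has length $2k$ and right endpoint $a_p+K_p+K_r$. It misses $I_{ij}$ for $i>r$. If $(p,j)$ is active for some $j>r$, then $(p,r)$ is active too, and $I_{pj}\cap\hat I\subset I_{pr}$. Therefore
$$\bigcup I_{ij}\subset\bigcup I'_{ij}\ \cup\ \Big(\bigcup I''_{ij}\setminus\hat I\Big).$$
Now apply (3). ∎

## 4. The main induction

**Proposition 8.** *Every configuration satisfies $F\ge0$ and $|G|\le(2-1/C)X$.*

*Proof.* We use induction on $n$; the case $n=1$ is part of Case 0 below. If $U$ is disconnected, sum over its components: $K$, $|G|$, $|U|$ and $X$ are additive, and $T$ is subadditive. If there is a cut point, use Lemma 7. So assume that $U$ is an interval and that there is no cut point.

For each proper block $\sigma$, the induction hypothesis and (3) give
$$\delta(\sigma):=2\gamma K(\sigma)-|G(\sigma)|\ \ge\ \tfrac12\big(|U(\sigma)|-|G(\sigma)|\big)\ \ge\ 0.\tag{5}$$
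Moreover, for every real $v$,
$$|G(\sigma)\cap(-\infty,v)|\le(1+2\gamma)\sum_{j\in\sigma}|J_j^+\cap(-\infty,v)|.\tag{6}$$
To see this, let $q$ be the first atom of $\sigma$ with $u_q>v$. By Lemma 6(a) and (5), the left side of (6) is at most $(1+2\gamma)\sum_{j\in\sigma,\,j<q}k_j+(v-a_q)_+$. This is at most the right side. If there is no such $q$, use (5) directly.

**Case 0: $A=B$.** Let $\sigma_-$ and $\sigma_+$ be the blocks before and after $A$, and let $L$ be their total mass. Then $|U|=2k_A$, $T=2k_A+L$ and $X=2L$. By Lemma 6(a) and its mirror image,
$$F=(1+2\gamma)L-|G|\ \ge\ \delta(\sigma_-)+\delta(\sigma_+)\ \ge\ 0.\tag{7}$$
Also $|G|\le(\gamma+\frac12)X\le(2-1/C)X$.

From now on $A<B$. Put
$$K_{\rm out}=\sum_{i<A}k_i+\sum_{j>B}k_j,\qquad g=(a_A-a_1)+(a_n-a_B)+K_{\rm out},\qquad V=|[a_1,a_n]\setminus G|.$$
Deleting the atoms counted in $K_{\rm out}$ does not change $U$, so $K_{\rm out}\le X/2$. Since $|U|-T=a_n-a_1-g=|G|+V-g$, we have
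$$F=2\gamma X+\varepsilon(|U|-T)-|G|=(1-\varepsilon)\big(bX+cV-|G|-cg\big).\tag{8}$$

Let $s_0=\min_{i\ne A}l_i$ and $s_1=\max_{i\neq B}u_i$. Connectedness gives $s_0<u_A$ and $l_B<s_1$. Because there is no cut point,
$$h\ge2\quad\text{on }(s_0,s_1).\tag{9}$$
Call $A$ a *wall* if $a_A<s_0$; then $A=1$. Call $B$ a *wall* if $a_B>s_1$; then $B=n$. Every atom that is not a wall has its center in $(s_0,s_1)$.

In Cases 1–4 we prove
$$|G|+cg\le\big(b-\tfrac1{200}\big)X.\tag{10}$$
By (8) this gives $F\ge X/240$. It also gives the second assertion, since $b<2-1/C=1.362\ldots$

**Case 1: no wall.** By (9), $a_n-a_1\le s_1-s_0\le X$. So $|G|\le X$ and $g\le\frac32X$. Hence $|G|+cg\le(b-c/2)X$.

**Case 2: exactly one wall.** By reflection, the wall is $A=1$. Put $\sigma=\{2,\dots,n\}$, $S=|G(\sigma)|$, $u=u_1$ and $m=s_1-u\ge0$. Write $X=X_1+X_2$, where
$$X_1=\sum_{j\in\sigma}|J_j\cap(-\infty,u)|,\qquad X_2=\int_u^{s_1}(h-1)\ \ge m.$$
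We have
$$2K(\sigma)=X+m+(u_B-s_1),\qquad |U(\sigma)|\ge S+(u_B-a_n),$$
$$T(\sigma)\ge k_B+K_{\rm out}=(u_B-a_n)+g.$$
Since $a_n\le s_1$, the induction hypothesis $F(\sigma)\ge0$ yields
$$S\le\gamma(X+m)-\tfrac{\varepsilon}2g.$$

Let $q\le B$ be the first atom of $\sigma$ with $u_q>u$, and put $P_0=k_2+\dots+k_{q-1}$. Lemma 6(a) and (5) give
$$S\le(1+2\gamma)P_0+(a_n-a_q).$$
Average the two bounds on $S$ with weights $1-3c$ and $3c$, and use $g\le a_n-a_q+K_{\rm out}$. With $c'=c-(1-3c)\varepsilon/2=0.1202\ldots$ we obtain
$$S+cg\le P_0+(3c+c')(a_n-a_q)+c'K_{\rm out}+\kappa(X+m).$$

Here $a_n-a_q\le(u-a_q)_++m$. Write $K_{\rm out}=P_1+P_2$, where $P_1$ and $P_2$ are the total lengths of the parts of the $J_j^+$, $j>B$, below and above $u$. The four quantities
$$\sum_{j\in\sigma}|J_j^-\cap(-\infty,u)|,\qquad P_0,\qquad (u-a_q)_+,\qquad P_1$$
measure parts of distinct half-intervals lying below $u$. Their sum is therefore at most $X_1$. Now use Lemma 6(b), together with $3c+c'<1$ and $3c+2c'+2\kappa=b$:
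$$|G|+cg\le(1+\kappa)X_1+(b-c')X_2+c'P_2.$$

We have $P_2\le X_2$, because $J_j\subset J_B$ for $j>B$. We also have $P_2\le X/2$. Hence $P_2\le\frac1{24}X_1+\frac{23}{24}X_2$. Since $c'/24>\frac1{200}$ and $1+\kappa+c'/24<1.307<b-\frac1{200}$, (10) follows.

In the remaining cases there are two walls, so $g=0$. Put
$$\sigma=\{2,\dots,n-1\},\quad L=K(\sigma),\quad S=|G(\sigma)|,\quad u=u_1,\quad l=l_n.$$

**Case 3: two walls with $u<l$.** The pair $(1,n)$ is inactive. Put $m=l-u$ and write $X=X_1+X_2$, where
$$X_1=\sum_{j\in\sigma}|J_j\setminus(u,l)|,\qquad X_2=\int_u^l(h-1)\ge m.$$
Then $2L=X+m$. By (5), (6) and the mirror image of (6),
$$S\le\gamma(X+m),\qquad S\le m+(1+2\gamma)\sum_{j\in\sigma}\big(|J_j^+\cap(-\infty,u)|+|J_j^-\cap(l,\infty)|\big).$$
By Lemma 6(b) and its mirror image, the pairs involving a wall cover at most
$$\sum_{j\in\sigma}\big(|J_j^-\cap(-\infty,u)|+|J_j^+\cap(l,\infty)|\big).$$
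Averaging the bounds on $S$ with weights $1-3c$ and $3c$ gives
$$|G|\le X_1+(3c+\kappa)m+\kappa X\le(1+\kappa)X.$$
This implies (10).

It remains to treat two walls with $l<u$. Put $O=u-l$, so that $X=2L+O$. Let $r\le n-1$ be the largest index for which $(1,r)$ is active, and set
$$x=\max\Big\{\sum_{j\in\sigma}|J_j^-\cap(u,\infty)|,\ \sum_{r<j<n}k_j\Big\}.$$
Let $y$ be the mirror-image quantity, so that $y\ge\sum_{j\in\sigma}|J_j^+\cap(-\infty,l)|$.

By Lemma 6(b), the pairs $(1,j)$ with $j\in\sigma$ cover at most $L-x$. Similarly, the pairs $(j,n)$ with $j\in\sigma$ cover at most $L-y$. The pair $(1,n)$ covers at most $O$. By (6) and its mirror image,
$$S\le(1+2\gamma)(x+y)+|G(\sigma)\cap[l,u]|.\tag{11}$$
Average (11) and $S\le2\gamma L$ with weights $\gamma/C$ and $1/C$. Since $\gamma(1+2\gamma)<C$,
$$|G|\le 2L-x-y+O+S\le(1+\gamma/C)(2L+O)=(2-1/C)X.$$
This proves the second assertion. For the first we distinguish two cases.

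**Case 4: every point covered by $(1,n)$ lies in $[s_0,s_1]$.** Consider the points covered by $(1,n)$ that are not in $G(\sigma)$. Let $z_0$ and $z_1$ be the measures of those inside and outside $[l,u]$, so that $z_0+z_1\le O$. By (9), almost all of the latter lie in $U(\sigma)$. Thus (5) and (11) give
$$S\le2\gamma L-\tfrac12z_1,\qquad S\le(1+2\gamma)(x+y)+O-z_0.$$
Averaging with weights $1-3c$ and $3c$ gives
$$|G|\le2L-x-y+z_0+z_1+S\le 2(1+\kappa)L+\tfrac{1+9c}2\,O\le(1+\kappa)X.$$
This implies (10).

**Case 5: $(1,n)$ covers a point $t\notin[s_0,s_1]$.** By reflection, $t<s_0$, and so $t<a_2$. Put $d=a_n-u>0$.

The interval $(u+K_{n-1},\,a_n+K_{n-1})$ has length $d$. It lies to the right of every $I_{1j}$ with $1\le j<n$, and to the left of $I_{1n}$, which contains $\pi(t)$. Its points therefore have the form $\pi(t')$ with $a_1<t'<a_2$. Only a pair $(1,j)$ could cover such a $t'$, and none does. Hence $V\ge d$.

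Put $\delta=\delta(\sigma)$, $o=|[l,u]\setminus U(\sigma)|$ and $S'=|G(\sigma\cup\{n\})|$. Then
$$\begin{aligned}S'&\le L-y+2\gamma L-\delta,\\ S'&\le L-y+(1+2\gamma)(x+y)+O-o,\\ S'&\le(1+2\gamma)y+O+d.\end{aligned}$$
The first two bounds follow from $S'\le L-y+S$, the definition of $\delta$, and (11). For the third, apply (6) to $\sigma\cup\{n\}$ with $v=l$, and note that $a_n-l=O+d$.

Average the three bounds with weights $1-2c$, $c$, $c$. By (2),
$$|G|\le L-x+O+S'\le bX+cd-(1-2c)\delta-\tfrac23x-(\tfrac13-c)y-c\,o.$$
Since $V\ge d$ and $\frac13-c>c$, (8) gives
$$F\ge(1-3\varepsilon)\delta+\varepsilon(x+y+o)\ge0.\tag{12}$$
This completes the induction. ∎

## 5. The remainder term

Call a configuration *linked* if $\bigcup J_i^\circ$ is an interval. For a linked configuration put $Y=2W-w_A-w_B$.

**Proposition 9.** *Every linked configuration satisfies $Y\le100\sqrt{XF}$.*

We first note a consequence. An arbitrary configuration splits into linked blocks $\sigma_\alpha$, one for each component of $\bigcup J_i^\circ$. The quantities $K$, $W$ and $|G|$ are additive over these blocks, and $|U|$ is subadditive. With $D=4\gamma K-|G|-|U|$, we therefore have
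$$\sum X(\sigma_\alpha)\le X,\qquad \sum\big(F(\sigma_\alpha)+\varepsilon T(\sigma_\alpha)\big)\le D,\qquad 2W\le\sum\big(Y(\sigma_\alpha)+T(\sigma_\alpha)\big).$$
If Proposition 9 holds for the blocks, the Cauchy–Schwarz inequality gives
$$2W\le100\sqrt{XD}+D/\varepsilon.\tag{13}$$
As $X\le2K$ and $D\le4\gamma K$, it follows that $2W\le108\sqrt{2KD}$. Hence $D\ge W^2/(6000K)$. So Propositions 8 and 9 together imply Proposition 4.

*Proof of Proposition 9.* We use induction on $n$. For a proper block $\sigma$, (13) and $|U(\sigma)|\ge|G(\sigma)|$ give
$$2W(\sigma)\le100\sqrt{2\delta(\sigma)\,\big(2(1-\gamma)K(\sigma)+\delta(\sigma)\big)}+15\,\delta(\sigma).\tag{14}$$

Suppose there is a cut point $t\in J_p$. Since the configuration is linked, $t\in J_p^\circ$. The two configurations of Lemma 7 are then linked, and $Y=Y'+Y''$. The claim follows from the induction hypothesis and Cauchy–Schwarz. So assume there is no cut point.

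Next, $Y\le X$. Indeed, shorten $J_i$ by $w_i$ at its left end if $i\ne A$, and by $w_i$ at its right end if $i\ne B$. The union remains connected and still contains $l_A$ and $u_B$, so it is still $U$. Thus $2K-Y\ge|U|$.

We may therefore assume $F<10^{-4}X$, and so $F\le\sqrt{XF}/100$. This excludes Cases 1–4 of §4.

In Case 0, $Y=2W(\sigma_-)+2W(\sigma_+)$. By (7), (14) and Cauchy–Schwarz,
$$Y\le100\sqrt{2F\big((1-\gamma)X+F\big)}+15F\le100\sqrt{XF}.$$

In Case 5, (12) gives $\delta\le1.69F$ and $x+y+o\le7.5F$. By (11),
$$O\ge2\gamma L-\delta-(1+2\gamma)(x+y)\ge2\gamma L-18F.$$
Hence $2L\le(X+18F)/C$, and $2(1-\gamma)L+\delta\le0.276X+7F$. Now (14) gives
$$2W(\sigma)\le97\sqrt{XF}+26F.$$

It remains to bound $w_1$ and $w_n$. The configuration is linked and $a_n>u$, so $(u-w_1,u)\subset U(\sigma)\cup J_n$. Thus $w_1\le o+\omega$, where $\omega=|U(\sigma)\cap(u-w_1,\infty)|$.

If $r=1$, then $\omega\le2L\le2x$. If $r>1$, then (5) and the mirror image of Lemma 6(a) give
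$$e:=|U(\sigma)\cap(a_r,\infty)|\le(1+2\gamma)x+2\delta.$$
We have $k_r\le e$, because $J_r^+\subset U(\sigma)$. We also have $a_r-(u-w_1)\le k_r$, because $(1,r)$ is active. So $\omega\le2e$.

In both cases $w_1\le o+5x+4\delta$. Symmetrically, $w_n\le o+5y+4\delta$. Therefore $w_1+w_n\le52F$, and
$$Y=2W(\sigma)+w_1+w_n\le97\sqrt{XF}+78F\le100\sqrt{XF}.\qquad∎$$

## 6. Extremal measures and sharpness

In this section $\lambda=\frac12$. A *copy* of a measure is obtained by multiplying lengths and masses by the same factor, translating, and possibly reflecting. This preserves the values of the maximal functions.

Fix $\vartheta\in[0.4,0.5)$ and let $\frac12\le\rho\le\gamma$. A *$\rho$-template* is a probability measure $\nu$ on $[0,2+2\rho]$ such that every initial or final segment of length $s$ has mass at most $\vartheta s$.

### The cell

Put
$$v=\frac1{2+2\rho},\qquad\alpha=2+4\rho-v,\qquad\beta=1+2\rho,\qquad\ell=8+10\rho.$$
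Given a $\rho$-template $\nu$, the *cell* is the measure $\eta$ on $[0,\ell]$ consisting of:

- point masses $\alpha$ at $0$ and $\beta$ at $\ell$;
- a copy of $\nu$ of mass $v$ on $[3+4\rho,\,4+4\rho]$;
- a copy of $\nu$ of mass $1$ on $[4+6\rho,\,6+8\rho]$.

We have $M\eta>\frac12$ on the three open intervals of $(0,\ell)$ that the copies do not occupy:

- If $0<x<3+4\rho$, then $\eta([0,2x])\ge3+4\rho-\vartheta(6+8\rho-2x)>x$.
- If $4+4\rho<x<4+6\rho$, then $\|\eta\|=4+6\rho>\max(x,\ell-x)$.
- If $6+8\rho<x<\ell$, then $\eta([2x-\ell,\ell])\ge2+2\rho-2\vartheta(x-6-8\rho)>\ell-x$.

### The chain

Melas repeats cells of equal size, which causes a loss at the two ends. We avoid this loss by letting the cells shrink geometrically.

Place copies of the cell, scaled by $(\beta/\alpha)^j$ for $j=0,1,2,\dots$, consecutively to the right of $0$. Adjacent cells have equal point masses at their common endpoint, and they share a single such mass. Extend the measure symmetrically to the left of $0$, again sharing the mass at $0$.

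Since $\beta<\alpha$, the total length and the total mass are finite. Let $\Phi\nu$ be the copy of this chain that has mass 1 and starts at $0$. Assign half of each endpoint mass to each adjacent cell. This shows that $\Phi\nu$ lives on $[0,2+2\varphi(\rho)]$ and that its copies of $\nu$ have total mass $p(\rho)$, where
$$1+\varphi(\rho)=\frac{8+10\rho}{5+6\rho+v},\qquad p(\rho)=\frac{2+2v}{5+6\rho+v}.$$

The measure $\Phi\nu$ again satisfies the template condition. Indeed, an initial or final segment consists of whole cells, each with one endpoint mass, and a partial cell with no endpoint mass. Each whole cell has average density at most $(3+4\rho)/(8+10\rho)<0.4$. The partial cell has average density at most $\vartheta$, because $\nu$ is a template.

### Proof of Theorem 3

Take $\vartheta=0.4$ and $\rho=\gamma$. The equation for $\gamma$ gives $\varphi(\gamma)=\gamma$. The set of $\gamma$-templates contains the uniform measure and is complete in the total variation norm. On this set $\Phi$ is a contraction with constant $p=p(\gamma)=0.3023\ldots$ Let $\nu_*$ be its fixed point.

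The nonatomic mass $m$ of $\nu_*$ satisfies $m=pm$. So $\nu_*$ is purely atomic.

Let $z=|[0,2C]\setminus\{M\nu_*>\frac12\}|$. Outside the intervals occupied by the copies, $M\nu_*>\frac12$ at all but countably many points of $[0,2C]$. The scale factors of the copies sum to $p$. Hence $z\le pz$, and so $z=0$. Thus $R\ge C$, and (1) gives $R=R^*=C$.

Finally, if any measure has $R=C$, then $R+R^*\ge2C$. The inequality of Theorem 2 then forces $f=0$ almost everywhere. ∎

### Sharpness in Theorem 1

Put $\tau=\frac{9-\sqrt{61}}{20}=\frac1{2(5+6\gamma)}$. On the polygon defined by (1) and $0\le R\le R^*\le2$, the function $(1-\theta)R+\theta R^*$ attains its maximum at one of the points
$$(C,C),\qquad(C-\tau,\,C+\tau),\qquad(1,2).$$
This gives the upper bound $C_\theta$. The first point is attained by $\nu_*$, and the third by a single point mass.

For the second point, build the chain from $\nu_*$ with $v=0$. That is, omit the smaller copy and take $\alpha=2+4\gamma$. The three estimates for the cell are unchanged, so $M\eta>\frac12$ almost everywhere on $[0,\ell]\setminus[3+4\gamma,4+4\gamma]$. For $x$ in the omitted interval, $M^*\eta(x)\ge\alpha/x>\frac12$. Hence the chain satisfies
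$$R\ge\frac{7+10\gamma}{5+6\gamma}=C-\tau,\qquad R^*\ge\frac{8+10\gamma}{5+6\gamma}=C+\tau.$$

So every $C_\theta$ is attained by a measure. Mollifying these measures and using Fatou's lemma as in §2 shows that $C_\theta$ is also best possible for $L^1$ functions. ∎

### The exponent in Theorem 2

Take $\vartheta=0.45$. Add a small constant density $t>0$ on $[0,2C]$ to $\nu_*$, and let $\nu_0$ be the copy of mass 1. It is a $\rho_0$-template with $\rho_0$ slightly less than $\gamma$.

Put $\nu_{j+1}=\Phi\nu_j$ and $\rho_{j+1}=\varphi(\rho_j)$. Since $\varphi'(\gamma)=0.1047\ldots$, the $\rho_j$ increase to $\gamma$. By induction, $M\nu_j>\frac12$ almost everywhere on $[0,2+2\rho_j]$. So for $\nu_j$,
$$2C-R-R^*\le2(\gamma-\rho_j)=\big(\varphi'(\gamma)+o(1)\big)^j.$$
The density $f_j$ of $\nu_j$ takes only the values $0$ and $t$, and $\int\min(f_j,\frac12)=(p+o(1))^j$. Since $\log\varphi'(\gamma)/\log p=1.886\ldots$, no exponent below $1.88$ is possible. ∎

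## References

1. J. M. Aldaz, *Remarks on the Hardy–Littlewood maximal function*, Proc. Roy. Soc. Edinburgh Sect. A 128 (1998), 1–9.
2. A. Bernal, *A note on the one-dimensional maximal function*, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 325–328.
3. V. Ciccone, M. Hormozi, J. Madrid, J. Niksiński and B. Wróbel, *On $L^p$ norms of maximal operators*, arXiv:2610.10247 (2026).
4. J. Madrid, *The norm of the centered Hardy–Littlewood maximal operator*, arXiv:2609.12440 (2026).
5. A. D. Melas, *On the centered Hardy–Littlewood maximal operator*, Trans. Amer. Math. Soc. 354 (2002), 3263–3273.
6. A. D. Melas, *The best constant for the centered Hardy–Littlewood maximal inequality*, Ann. of Math. (2) 157 (2003), 647–688.
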